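# Global attraction and generic relaxation for the Schrödinger–wave system on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goudon and Rota Nodari proved that, at small coupling, the plane wave at rest of the Schrödinger–wave system on $\mathbb T^d$ is orbitally stable and the moving plane waves are orbitally unstable. Under the hypotheses of their instability theorem, but with no smallness assumption, we prove that every finite-energy solution converges to the set of standing waves, up to free radiation. We deduce asymptotic stability of the plane wave at rest up to the sharp threshold, and instability of the moving ones for all couplings. When the wave variable has dimension 3 or 4, an open dense set of data relaxes to positive standing waves. Under an explicit bound on the coupling, these data converge to the plane wave at rest.

## 1. Introduction

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge1$, $n\ge3$ and $\gamma,c>0$. We study
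$$
\begin{aligned}
i\partial_tU+\tfrac12\Delta_xU&=\gamma\Big(\sigma_1\star\int\sigma_2\Psi\,dz\Big)U,\\
c^{-2}\partial_t^2\Psi-\Delta_z\Psi&=-\gamma\,\sigma_2(z)\,\sigma_1\star|U|^2,
\end{aligned}\tag{1.1}
$$
for $U(t,x)\in\mathbb C$ and $\Psi(t,x,z)\in\mathbb R$, with $x\in\mathbb T^d$ and $z\in\mathbb R^n$. This is a quantum version of the friction model of Bruneau and De Bièvre [BD]. We assume throughout:

* **(A)** $\sigma_2\in C_c^\infty(\mathbb R^n)$ is real and radial, and $\widehat\sigma_2$ has no real zeros.
* **(B)** $\sigma_1\in C^\infty(\mathbb T^d)$ is real and even, and $\widehat\sigma_1(m)=\int\sigma_1e^{-im\cdot x}dx\ne0$ for all $m\in\mathbb Z^d$.

Both are implied by the hypotheses of the instability theorem of [GR]. Put
$$
\Gamma=(-\Delta_z)^{-1}\sigma_2,\qquad \kappa=\int\sigma_2\Gamma,\qquad
\Theta(a)=4\gamma^2\kappa a^2\max_{m\ne0}\frac{|\widehat\sigma_1(m)|^2}{|m|^2}.
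$$

### Previous results

Goudon and Rota Nodari [GR] assume
$$4\gamma^2\kappa\|\sigma_1\|_{L^1}^2<1.\tag{1.2}$$
They prove that the plane wave $e^{i(\omega t+k\cdot x)}$ is orbitally stable if $k=0$. That proof uses only $\Theta(1)<1$ and does not need (B). For $k\neq0$ they prove spectral and orbital instability under (1.2) and (B).

Orbital stability results are also known for ground states on $\mathbb R^d$ [GV] and for a two-state model [GR2]. To our knowledge, no convergence result as $t\to\infty$ was known for (1.1), even near a plane wave.

For other models, global attraction is known for a classical particle in a scalar field [KSK] and for a Klein–Gordon equation with mean-field interaction [KK]. Chen and Mezher [CM] prove relaxation to the ground state for the effective resonance-cascade equation of a related boson–photon model.

### Notation

Let $\mathcal N=L^2(\mathbb T^d;\mathbb R)$ and $S=\gamma\sigma_1\star$. The operator $S$ is symmetric, smoothing and, by (B), injective. Unmarked norms and distances of functions on $\mathbb T^d$ are those of $L^2$.

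Let $\mathcal W_0=\dot H^1(\mathbb R^n)\times L^2(\mathbb R^n)$, with squared norm $\|\nabla\psi\|_2^2+c^{-2}\|\pi\|_2^2$. Let $\mathcal W=L^2(\mathbb T^d;\mathcal W_0)$, and let $W(t)$ be the free wave group. We describe a state by $X=(U,Y)\in H^1\times\mathcal W$, where
$$Y=(\Psi-\Psi_U,\partial_t\Psi),\qquad \Psi_U=-\Gamma\,S|U|^2 .$$
The system is globally well posed [GR, Appendix C]. It conserves the mass $M=\|U\|^2$ and the energy
$$\mathcal E(X)=E(U)+\tfrac12\|Y\|_{\mathcal W}^2,\qquad E(U)=\tfrac12\|\nabla U\|^2-\tfrac\kappa2\big\|S|U|^2\big\|^2 .$$
Write $M=(2\pi)^da^2$ with $a>0$. Let $\mathcal X_M$ be the complete metric space of states of mass $M$.

Let $\mathcal S$ be the set of *standing waves* of mass $M$, that is, solutions $Q\in H^1$ of
$$H_QQ=\lambda Q\ \text{ for some }\lambda\in\mathbb R,\qquad H_Q=-\tfrac12\Delta-\kappa S^2|Q|^2 .$$
Each gives a solution $(e^{-i\lambda t}Q,\Psi_Q)$ of (1.1). The plane waves $ae^{ik\cdot x}$ are examples. With $L=H_Q-\lambda$, the second variation of the energy is
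$$\mathfrak q_Q(w)=\langle Lw,w\rangle-2\kappa\|S\operatorname{Re}(\bar Qw)\|^2 .$$

Let $\mathcal S_+$ be the set of $Q\in\mathcal S$ that are positive up to a constant phase. Equivalently, $\lambda$ is the lowest eigenvalue of $H_Q$. Let $\mathcal S_{\rm st}$ be the set of $Q\in\mathcal S$ such that $\mathfrak q_Q(w)\ge0$ whenever $\operatorname{Re}\langle Q,w\rangle=0$. Testing with the ground state of $H_Q$ shows that $\mathcal S_{\rm st}\subset\mathcal S_+$.

Finally, $\omega(X)$ denotes the set of $L^2$-limit points of $U(t)$ as $t\to+\infty$.

### New results

**Theorem 1 (global attraction).** For every $X\in\mathcal X_M$, the set $\omega(X)$ is a nonempty compact connected subset of $\mathcal S$. On it $E$ is constant and at most $\mathcal E(X)$. There are $Q(t)\in\omega(X)$ and $Y_+\in\mathcal W$ such that, for all $s<1$,
$$\|U(t)-Q(t)\|_{H^s}+\big\|(\Psi,\partial_t\Psi)(t)-(\Psi_{Q(t)},0)-W(t)Y_+\big\|_{\mathcal W}\longrightarrow0 .$$

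**Theorem 2 (plane waves).**

(i) Let $\Theta(a)<1$. Then the plane wave $k=0$ is orbitally stable in $H^1\times\mathcal W$ and asymptotically stable. More precisely, if $\|U(0)-a\|_{H^1}+\|Y(0)\|_{\mathcal W}$ is small and $a'=(2\pi)^{-d/2}\|U(0)\|$, then
$$\inf_\theta\|U(t)-a'e^{i\theta}\|_{H^s}\to0\qquad(s<1).$$

(ii) Let $Q=ae^{ik\cdot x}$, with $k\ne0$ or $\Theta(a)>1$. There are $r>0$ and an open subset of $\mathcal X_M$, having $(Q,0)$ in its closure, on which
$$\liminf_{t\to\infty}\ \inf_\theta\|U(t)-e^{i\theta}Q\|\ge r .$$
The same holds for every $Q\in\mathcal S$ that is not a local minimizer of $E$ at fixed mass.

**Theorem 3 (generic relaxation).** Let $n\in\{3,4\}$. Then $\omega(X)\subset\mathcal S_{\rm st}$ for all $X$ in a dense $G_\delta$ subset of $\mathcal X_M$. Moreover, $\omega(X)\subset\mathcal S_+$ for all $X$ in an open dense subset.

**Corollary 4.** Let $n\in\{3,4\}$. Suppose that either
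$$4\gamma^2\kappa a^2\sum_{m\ne0}|\widehat\sigma_1(m)|^2\le1,\tag{1.3}$$
or
$$d=1\quad\text{and}\quad4\gamma^2\kappa a^2\max_{m\ne0}|\widehat\sigma_1(m)|^2\le1.\tag{1.4}$$
Then $\inf_\theta\|U(t)-ae^{i\theta}\|_{H^s}\to0$ for all $s<1$ and all data in an open dense subset of $\mathcal X_M$.

For $d=1$ and $a=1$, condition (1.2) implies (1.4). So in this case, when $n\le4$, the plane wave shown to be orbitally stable in [GR] attracts an open dense set of all finite-energy data of its mass. If the maximum in (1.4) is attained at $|m|=1$, Theorem 2(ii) shows that (1.4) is also necessary.

**Remarks.**

1. The nonvanishing of $\widehat\sigma_1(m)$ for $m\ne0$ is necessary for Theorems 1 and 2(i). If $\widehat\sigma_1(m)=0$, then $U=e^{i\omega t}(\alpha+\beta e^{i(m\cdot x-|m|^2t/2)})$, $Y=0$, is a solution for a suitable $\omega$. For $\alpha\beta\neq0$ it does not approach $\mathcal S$.
2. We do not prove strong convergence in $H^1$, a rate of convergence, or that $\omega(X)$ always lies in a single symmetry orbit. The restriction $n\le4$ is used only in Lemma 9.

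The passage from finite radiated energy to a stationary density, through Wiener's theorem, follows the idea of [KSK]. We then have to show that a stationary density forces a single frequency. Related reductions in [KK, C] use compactness of the time spectrum, which is not known here. Proposition 6 avoids it. Theorem 3 combines Baire's theorem with a control argument, in which the control is a small incoming wave.

## 2. An outgoing representation

Let $f=S|U|^2$ and $G=(\Gamma,0)\in\mathcal W_0$. Then $\langle G,(\psi,\pi)\rangle=\int\sigma_2\psi$, and (1.1) reads
$$
\begin{gathered}
i\dot U=-\tfrac12\Delta U+VU,\qquad V=S\big(\langle G,Y\rangle_{\mathcal W_0}-\kappa f\big),\\
Y(t)=W(t)Y(0)+\int_0^tW(t-t')G\,\dot f(t')\,dt' .
\end{gathered}\tag{2.1}
$$
By Plancherel's theorem and polar coordinates,
$$K(t):=\langle G,W(t)G\rangle=\frac1{2\pi}\int_{\mathbb R}e^{i\omega t}\mu(\omega)\,d\omega,\qquad \mu(\omega)=C_0|\omega|^{n-3}\,\widehat\sigma_2(\omega e_1/c)^2,$$
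with $C_0>0$ and $K(0)=\kappa$.

We use an outgoing translation representation in the manner of Lax and Phillips. Write $\tau_tb=b(\cdot-t)$ and $\widehat b(\zeta)=\int b(s)e^{-i\zeta s}ds$. Let $\mathscr H_\pm$ be the Hardy spaces of exponent 2 of the upper and lower half-planes. Thus $\mathscr H_+$ is the Fourier image of $L^2(\mathbb R_-)$.

**Lemma 5.** There is a real $b\in C^\infty(\mathbb R)\cap L^2$, supported in $(-\infty,0]$, with $|\widehat b|^2=\mu$ and $|b'(s)|\le C(1+|s|)^{-2}$. Moreover,
$$\widehat b(\zeta)=(-i\zeta)^{(n-3)/2}\beta(\zeta)$$
is an outer function in $\mathscr H_+$, where $\beta$ is entire and has no zeros in $\operatorname{Im}\zeta\ge0$.

*Proof.* The function $C_0\widehat\sigma_2(\omega e_1/c)^2$ is entire of exponential type, and it is positive and rapidly decreasing on $\mathbb R$. By the Fejér–Riesz–Akhiezer theorem [B, §7.5], it equals $|\beta|^2$ on $\mathbb R$, with $\beta$ entire of exponential type and zero-free in the upper half-plane.

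By Paley–Wiener, $\beta=\widehat b_0$ with $b_0\in C_c^\infty$. Translate $b_0$ so that $\max\operatorname{supp}b_0=0$. The inner factor of $\beta$ then has no zeros and no exponential factor. It has no singular factor either, since $\beta$ is analytic across $\mathbb R$. So $\beta$ is outer. Since $|\beta|$ is even on $\mathbb R$, normalizing $\beta(i)>0$ makes $b_0$ real.

The displayed formula, with the principal branch, now defines an outer function in $\mathscr H_+$ whose inverse transform $b$ is real and smooth. The function $\omega\widehat b(\omega)$ lies in $W^{2,1}(\mathbb R)$, which gives the bound on $b'$. ∎

We have $K(t)=\langle b,\tau_tb\rangle$ and $\widehat b\ne0$ almost everywhere. Hence $W(t)G\mapsto\tau_tb$ extends to an isometry from the closed span of $\{W(t)G\}_{t\in\mathbb R}$ onto $L^2(\mathbb R)$.

The component of $Y$ orthogonal to this span evolves freely and does not affect $U$. The other component becomes a function $A(t)\in L^2(\mathbb R;\mathcal N)$, and $\langle G,Y\rangle=\langle b,A\rangle:=\int b(s)A(s)\,ds$. Put $A_0=A(0)$ and $\|A\|_-=\|A\|_{L^2(\mathbb R_-;\mathcal N)}$.

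Integrating by parts in (2.1) gives, for any fixed $f_*\in\mathcal N$,
$$A(t)=\tau_tA_0+b\,(f(t)-f_*)-\tau_tb\,(f(0)-f_*)-\int_0^t\tau_ub'\,\big(f(t-u)-f_*\big)\,du.\tag{2.2}$$
Taking $f_*=f(0)$, we obtain
$$V(t)=S\Big(-\kappa f(0)+\langle b,\tau_tA_0\rangle+\int_0^tK'(u)\big(f(t-u)-f(0)\big)du\Big).\tag{2.3}$$

Define the outgoing signal
$$y(t)=A_0(-t)-b(-t)f(0)-\int_0^tb'(-u)f(t-u)\,du.\tag{2.4}$$
By (2.2) and the support of $b$,
$$A(t,s)=y(t-s)\quad(0<s<t),\qquad A(t,s)=A_0(s-t)\quad(s>t).\tag{2.5}$$
Energy conservation therefore gives
$$\mathcal F(t):=E(U(t))+\tfrac12\|A(t)\|_-^2=\mathcal F(0)-D_t(X),\qquad D_t(X):=\tfrac12\int_0^t\|y\|^2.\tag{2.6}$$

Since $\mathcal F(0)\le\mathcal E(X)$ and $E(U)\ge\frac12\|\nabla U\|^2-CM^2$, the function $U$ is bounded in $H^1$. For the same reason, the radiated energy $D(X)=\lim_{t\to\infty}D_t(X)$ is finite. Also $\dot f=-S\operatorname{div}\operatorname{Im}(\bar U\nabla U)$, so $f$ is bounded and Lipschitz in time with values in $H^1$. These bounds depend only on bounds for the mass and the energy.

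Gronwall's lemma and (2.2)–(2.4) give the following continuity property.

**(C)** If $U_j(0)\to U(0)$ in $L^2$ and $\|A_j(0)-A(0)\|_-\to0$, then $\|U_j-U\|+\|A_j-A\|_-\to0$ uniformly on each $[0,T]$, and $y_j\to y$ in $L^2(0,T;\mathcal N)$.

In particular, each $D_T$ is continuous on $\mathcal X_M$.

## 3. Solutions with stationary modulus

**Proposition 6.** Let $H=-\frac12\Delta+V$ with $V\in C^\infty(\mathbb T^d;\mathbb R)$. Let $0\ne u_0\in H^1$ and $u(t)=e^{-itH}u_0$. If $|u(t)|=|u_0|$ a.e. for every $t\ge0$, then $u_0$ is an eigenfunction of $H$.

*Proof.* Put $R=|u_0|\in H^1$ and $J(t)=\operatorname{Im}(\bar u\nabla u)(t)$.

*Step 1: the set $\{R>0\}$ is open up to a null set.* Write $u_0=\sum_j\phi_j$, where the $\phi_j$ are nonzero smooth eigenfunctions with distinct eigenvalues $\lambda_j$. Then $\sum\|\phi_j\|_{H^1}^2<\infty$. Averaging $|u(t)|^2$ in time, in $L^1$, gives
$$R^2=\sum_j|\phi_j|^2\quad\text{a.e.}$$
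Thus $R$ vanishes a.e. outside the open set $\Omega=\bigcup_j\{\phi_j\neq0\}$. On each compact subset of $\Omega$ it is bounded below by a positive constant.

*Step 2: a single-valued phase increment.* On a ball $B\Subset\Omega$, the map $v(t)=u(t)/R$ is unimodular, and $\nabla v=(\nabla u-v\nabla R)/R$. By dominated convergence, $v\in C([0,\infty);H^1(B))$.

Every unimodular $H^1$ map on a ball is $e^{i\varphi}$ for some real $\varphi\in H^1$ [BZ]. Here $\nabla\varphi=\operatorname{Im}(\bar v\nabla v)=J/R^2$. By Poincaré's inequality, the mean-zero part $\varphi^0(t)$ of $\varphi$ is continuous in $t$ with values in $H^1(B)$. Then $v(t)e^{-i\varphi^0(t)}$ is a continuous path of unimodular constants, which we lift continuously. So we may take $\varphi$ continuous in $t$.

Set $\theta_B(t)=\varphi(t)-\varphi(0)$. On each component of the overlap of two balls, $\theta_B-\theta_{B'}$ is a constant in $2\pi\mathbb Z$. It is continuous in $t$ and zero at $t=0$, so it vanishes. We obtain a real $\theta(t)\in H^1_{\rm loc}(\Omega)$ with
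$$u(t)=e^{i\theta(t)}u_0,\qquad R^2\nabla\theta(t)=J(t)-J(0).$$
In particular, $R|\nabla\theta(t)|\le|\nabla u(t)|+|\nabla u_0|\in L^2$.

*Step 3: test functions.* Let $\eta\in H^1\cap L^\infty$ be real, with $R\nabla\eta\in L^2$. By dominated convergence, $t\mapsto\eta u(t)$ is continuous in $H^1$. The hypothesis gives
$$\operatorname{Re}\big\langle u(t+h)-u(t),\ \eta\,(u(t+h)+u(t))\big\rangle=0 .$$
Divide by $h$ and let $h\downarrow0$, using $u\in C^1([0,\infty);H^{-1})$. This gives $\int J(t)\cdot\nabla\eta=0$ for all $t\geq0$. Hence
$$\int_\Omega R^2\,\nabla\theta(t)\cdot\nabla\eta=0.\tag{3.1}$$

*Step 4: the phase increment is locally constant.* Put
$$r_N=\Big(\big(\textstyle\sum_{j\le N}|\phi_j|^2\big)^{1/2}-\frac1N\Big)_+,\qquad \chi_N=r_N/R,$$
with $\chi_N=0$ outside $\Omega$. Then $\chi_N\in H^1$ has compact support in $\Omega$, $0\le\chi_N\le1$, and $\chi_N\to1$ a.e. in $\Omega$.

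The functions $r_N$ converge to $R$ in $L^2$, and $\|\nabla r_N\|^2\le\sum\|\nabla\phi_j\|^2$. Therefore
$$R\nabla\chi_N=\nabla r_N-\chi_N\nabla R\rightharpoonup0\quad\text{in }L^2(\Omega).$$
Fix $t$ and take $\eta=\chi_N\arctan\theta(t)$ in (3.1):
$$\int_\Omega\chi_N\frac{R^2|\nabla\theta|^2}{1+\theta^2}=-\int_\Omega(\arctan\theta)\,R\nabla\theta\cdot R\nabla\chi_N\longrightarrow0 .$$
So $\nabla\theta(t)=0$ in $\Omega$.

*Step 5: conclusion.* On a ball $B\Subset\Omega$, each $u(t)$ is now a constant multiple of $u_0$. The same is then true of $\phi_j=\lim_{T\to\infty}\frac1T\int_0^Te^{i\lambda_jt}u(t)\,dt$. By elliptic unique continuation, no $\phi_j$ vanishes identically on $B$. The $\phi_j$ are thus nonzero multiples of one another on $B$, so their eigenvalues coincide. Hence there is only one of them. ∎

## 4. The set of standing waves

For $Q\in\mathcal S$ and $\|u\|^2=M$, direct expansion gives
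$$
\begin{aligned}
E(u)-E(Q)&=\langle L(u-Q),u-Q\rangle-\tfrac\kappa2\big\|S(|u|^2-|Q|^2)\big\|^2\\
&=\mathfrak q_Q(u-Q)+O(\|u-Q\|^3).
\end{aligned}\tag{4.1}
$$
Differentiating $LQ=0$ in $x_j$ and pairing with $\partial_jQ$ gives
$$\mathfrak q_Q(\partial_jQ)=0.\tag{4.2}$$

**Lemma 7.** For each $e$, the set $\mathcal S^e=\mathcal S\cap\{E\le e\}$ is compact in $H^1$, and $E$ takes finitely many values on it. The subset $\mathcal S^e\cap\mathcal S_+$ is open and closed in $\mathcal S^e$.

*Proof.* On $\mathcal S^e$, the $H^1$ norms, the eigenvalues $\lambda=\langle H_QQ,Q\rangle/M$ and the sup norms of the potentials are bounded. So $\mathcal S^e$ is bounded in $H^2$. It is closed in $H^1$, hence compact.

The two lowest eigenvalues $\lambda_0<\lambda_1$ of $H_Q$ depend continuously on $Q$. The last assertion follows from $\mathcal S_+=\{\lambda\le\lambda_0\}=\{\lambda<\lambda_1\}$.

For finiteness we use the standard Lyapunov–Schmidt and Łojasiewicz argument. The pairs $(Q,\lambda)$ are the critical points of the polynomial $\Phi(u,\lambda)=E(u)-\lambda(\|u\|^2-M)$ on the real Hilbert space $H^1\times\mathbb R$. Its Hessian is the identity plus a compact operator.

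Near a critical point $z_0$, solve the component of $\nabla\Phi=0$ orthogonal to the kernel of the Hessian, using the analytic implicit function theorem. Nearby critical points then have the form $z_0+\xi+p(\xi)$. Here $\xi$ lies in the finite-dimensional kernel and is a critical point of the analytic function $\varphi(\xi)=\Phi(z_0+\xi+p(\xi))$.

Łojasiewicz's inequality states that $|\varphi(\xi)-\varphi(0)|^{\alpha}\le C|\nabla\varphi(\xi)|$ near $0$, for some $\alpha\in(0,1)$. So $E$ is locally constant on $\mathcal S$, and compactness concludes the proof. ∎

## 5. Proof of Theorems 1 and 2

We prove the attraction in a uniform form, which is needed for Theorem 3.

**Proposition 8.** Suppose $X_j\to X$ in $\mathcal X_M$, $D(X_j)\to D(X)$ and $t_j\to\infty$. Along a subsequence, $\|A_j(t_j)\|_-\to0$ and $U_j(t_j)\to Q$ in $L^2$, where $Q\in\mathcal S$ and $E(Q)\le\inf_t\mathcal F(t)$. Here $\mathcal F$ refers to the solution with data $X$.

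*Proof.* By Rellich's theorem and Arzelà–Ascoli, we may assume that $U_j(t_j)\to Q$ in $L^2$ and weakly in $H^1$. We may also assume that $f_j(t_j+\cdot)\to f_*$ in $\mathcal N$, locally uniformly on $\mathbb R$. The limit $f_*$ is bounded and continuous.

For each $T$,
$$\tfrac12\int_T^\infty\|y_j\|^2=D(X_j)-D_T(X_j)\to D(X)-D_T(X),$$
and the right side tends to $0$ as $T\to\infty$. So $y_j(t_j+\cdot)\to0$ in $L^2_{\rm loc}$. The first two terms of (2.4) also tend to zero in $L^2_{\rm loc}$ after this shift. Since $b'\in L^1$, we get
$$\int_0^\infty b'(-u)f_*(t-u)\,du=0\qquad(t\in\mathbb R).$$

Wiener's theorem [Ru, Theorem 9.3] says that if $k\in L^1$, $g\in L^\infty$ and $k*g=0$, then $\widehat g$ is supported in the zero set of $\widehat k$. The transform of $b'$ vanishes only at $0$. So every scalar component of $f_*$ is a bounded polynomial, and $f_*$ is constant.

Use this constant in (2.2). We have $\|\tau_ub'\|_-\le C(1+u)^{-3/2}$ for $u\ge0$. Dominated convergence gives $\|A_j(t_j+t)\|_-\to0$ for every fixed $t$.

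By (C), the solution with data $(Q,0)$ therefore has constant $f$ and $\|A(t)\|_-=0$ for all $t\ge0$. Its first component is $e^{-itH_Q}Q$. This has stationary modulus, because $S$ is injective. Proposition 6 gives $Q\in\mathcal S$.

Finally, $E(U_j(t_j))\le\mathcal F_j(0)-D_T(X_j)$ once $t_j\ge T$, and the right side tends to $\mathcal F(T)$. Weak lower semicontinuity gives $E(Q)\le\mathcal F(T)$. ∎

**Proof of Theorem 1.** The trajectory of $U$ is continuous and precompact in $L^2$. So $\omega(X)$ is nonempty, compact and connected, and it attracts the trajectory. Proposition 8 with $X_j=X$ gives
$$\omega(X)\subset\mathcal S\cap\{E\le\inf_t\mathcal F(t)\},\qquad\|A(t)\|_-\to0.\tag{5.1}$$
By Lemma 7, $E$ is constant on $\omega(X)$. Let $Q(t)$ be a point of $\omega(X)$ nearest to $U(t)$. Interpolation gives the convergence in $H^s$. Also $(\Psi_{U(t)}-\Psi_{Q(t)},0)\to0$ in $\mathcal W$.

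Define $A_+(s)=A_0(s)$ for $s>0$ and $A_+(s)=y(-s)$ for $s<0$. Then $A_+\in L^2$, and by (2.5), $A(t)=\tau_tA_+$ on $\mathbb R_+$. Both functions tend to zero in $L^2(\mathbb R_-;\mathcal N)$. Adding back the free component of $Y$ gives $Y(t)-W(t)Y_+\to0$. ∎

**Proof of Theorem 2.** (i) Write $U=\alpha+w$, where $\alpha$ is the mean of $U$. Then $|\alpha|^2=a'^2-(2\pi)^{-d}\|w\|^2$, and
$$2\kappa\|S\operatorname{Re}(\bar\alpha w)\|^2\le\tfrac12\Theta(a')\|\nabla w\|^2 .$$
The first line of (4.1), with $Q=a'$, gives
$$E(U)-E(a')\ge\tfrac12(1-\Theta(a'))\|\nabla w\|^2-C\|w\|^3 .$$
Since $\|w\|\le\|\nabla w\|$, energy conservation and continuity in time keep $\|w\|_{H^1}+\|Y\|_{\mathcal W}$ small. This is the orbital stability of [GR].

By Theorem 1, each $Q\in\omega(X)$ is therefore a standing wave that is $H^1$-close to $a$, after a change of phase. For $w$ of mean zero,
$$\mathfrak q_Q(w)\ge\tfrac12(1-\Theta(a))\|\nabla w\|^2-C\|Q-a\|_{H^1}\|w\|^2 .$$
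The right side is positive if $w\neq0$. By (4.2), $\nabla Q=0$. Hence $Q=a'e^{i\theta}$.

(ii) Suppose $Q\in\mathcal S$ is not a local minimizer. The open set $\{\mathcal E<E(Q)\}$ then has $(Q,0)$ in its closure. For $X$ in this set, Theorem 1 gives $\omega(X)\subset\mathcal S\cap\{E<E(Q)\}$. By Lemma 7 the latter set is compact, so it lies at a distance $r>0$ from the orbit of $Q$.

It remains to check that the stated plane waves are not local minimizers. For $k\ne0$, take $u=a(\sqrt{1-\varepsilon^2}\,e^{ik\cdot x}+\varepsilon)$. By (4.1), $E(u)-E(Q)\le-\frac12|k|^2\varepsilon^2M<0$. For $k=0$ and $\Theta(a)>1$, some $m\neq0$ has $\mathfrak q_a(\cos(m\cdot x))<0$. Take $u=\sqrt{a^2-\varepsilon^2/2}+\varepsilon\cos(m\cdot x)$ in (4.1). ∎

## 6. Lowering the energy with a small incoming wave

For $B\in L^2(\mathbb R;\mathcal N)$, put $h_B(t)=\langle b,\tau_tB\rangle$. Call $B$ *incoming* if $h_B(t)=0$ for all $t\le0$.

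**Lemma 9.** Let $n\in\{3,4\}$ and $T>0$. The pairs $\big(h_B|_{(0,T)},\,(\tau_TB)|_{\mathbb R_-}\big)$, with $B$ incoming, are dense in $L^2(0,T;\mathcal N)\times L^2(\mathbb R_-;\mathcal N)$.

*Proof.* By tensoring, it suffices to treat scalar functions. Consider the closed subspaces
$$Z_+=\{F:F\,\widehat b\in\mathscr H_+\},\qquad Z_-=\{F:F\,\overline{\widehat b}\in\mathscr H_-\}$$
of $L^2(\mu\,d\omega)$. We first show that every $F\in Z_+\cap Z_-$ is entire of exponential type zero. This is the argument of Levinson and McKean [LM], adapted to the zero of $\mu$ when $n=4$.

In each half-plane, $F$ extends as a Hardy function divided by an outer function. By Lemma 5, $\zeta/\widehat b(\zeta)$ is continuous on the closed upper half-plane. So the two extensions of $\zeta F(\zeta)$ have the same boundary values in $L^2_{\rm loc}$, and by Morera's theorem they form an entire function.

This entire function vanishes at $0$, because $F\in L^2(\mu\,d\omega)$ while $\int_0^1\omega^{n-5}d\omega=\infty$. So $F$ is entire.

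Krein's theorem [RR, Chapter 6] says that an entire function of bounded type in both half-planes has exponential type $\max_\pm\limsup_{\eta\to\infty}\eta^{-1}\log|F(\pm i\eta)|$. For a Hardy function divided by an outer function, these limits are at most $0$. This proves the claim.

Now let $(g,C)\in L^2(0,T)\times L^2(\mathbb R_-)$ be orthogonal to all the pairs. Then
$$P=\int_0^Tg(t)\,\tau_{-t}b\,dt+\tau_{-T}C$$
is orthogonal to all incoming $B$. So $P$ lies in the closed span of $\{\tau_tb:t\ge0\}$.

Put $F_1=\widehat P/\widehat b$, $F_2=\widehat C/\widehat b$ and $\tilde g(\omega)=\int_0^Tg(t)e^{i\omega t}dt$. Then
$$F_1=\tilde g+e^{i\omega T}F_2.\tag{6.1}$$
We have $F_1\in Z_-$, since $e^{-i\omega t}\in Z_-$ for $t\ge0$. Also $F_2\in Z_+$, $\tilde g\in Z_+$ and $e^{-i\omega T}\tilde g\in Z_-$. By (6.1), both $F_1$ and $F_2$ lie in $Z_+\cap Z_-$, so they have type zero.

For $F=\sum c_j\zeta^j$ of type zero and $\operatorname{Im}t<0$,
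$$\mathcal BF(t):=\int_0^\infty F(\omega)e^{-i\omega t}d\omega=\sum_jj!\,c_j\,(it)^{-j-1}.$$
The series is analytic on $\mathbb C\setminus\{0\}$. Applying $\mathcal B$ to (6.1) and continuing analytically gives
$$\int_0^T\frac{g(s)\,ds}{i(t-s)}=\mathcal BF_1(t)-\mathcal BF_2(t-T),\qquad t\in\mathbb C\setminus[0,T].$$
The right side has no jump across $(0,T)$, so $g=0$ by the Plemelj formula. Then $\mathcal BF_2(t-T)$ is regular at $t=T$, which forces $F_2=0$. Hence $C=0$. ∎

For $Q\in\mathcal S$, let $\mathcal R$ be the set of all $w(T)$, where $T>0$, $v\in L^2(0,T;\mathcal N)$ and
$$i\dot w=Lw+(Sv)Q,\qquad w(0)=0.\tag{6.2}$$
Since controls can be delayed, $\mathcal R$ is a real linear subspace of $H^1$.

**Lemma 10.** If $Q\in\mathcal S\setminus\mathcal S_{\rm st}$, then $\mathfrak q_Q(w)<0$ for some $w\in\mathcal R$.

*Proof.* It suffices to find $w$ in the $H^1$-closure $\overline{\mathcal R}$. Let $p\in H^{-1}$ satisfy $\operatorname{Re}\langle p,w\rangle=0$ for all $w\in\mathcal R$. By Duhamel's formula and (B), $\operatorname{Im}(\bar Qe^{itL}p)=0$ for all $t\ge0$.

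Let $p_\nu$ be the projection of $p$ onto $\ker(L-\nu)$. Averaging in time against $e^{-i\nu t}$ gives
$$\bar Q\,p_\nu=Q\,\overline{p_{-\nu}}\qquad(\nu\in\mathbb R).\tag{6.3}$$

*Case $Q\in\mathcal S_+$.* Here $L\ge0$, $\ker L=\mathbb CQ$, and $Q$ has no zeros. So (6.3) gives $p\in\mathbb RQ$. By Hahn–Banach, $\overline{\mathcal R}$ contains every $w$ with $\operatorname{Re}\langle Q,w\rangle=0$, and we are done.

*Case $Q\notin\mathcal S_+$.* For $\nu>0$, define the complex subspace
$$N_\nu=\{\psi\in\ker(L+\nu):\ \bar Q\phi=Q\bar\psi\text{ for some }\phi\in\ker(L-\nu)\}.$$
By (6.3), $p_{-\nu}\in N_\nu$ for every $p$ as above. So if some nonzero $w\in\ker(L+\nu)$ is orthogonal to $N_\nu$, then $w\in\overline{\mathcal R}$ and $\mathfrak q_Q(w)\le-\nu\|w\|^2<0$. It remains to rule out that $N_\nu=\ker(L+\nu)$ for every $\nu>0$.

Suppose this holds. Let $\psi_0>0$ be the ground state of $L$, with eigenvalue $-\nu_0<0$, and let $\phi$ be its partner in the definition of $N_{\nu_0}$. By unique continuation $\{Q\ne0\}$ is dense, so $|\phi|=\psi_0$. Thus $\phi=e^{i\vartheta}\psi_0$, with $\vartheta$ smooth on $\mathbb R^d$ and $\nabla\vartheta$ periodic, and
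$$Q=e^{i\vartheta}\bar Q.\tag{6.4}$$

The partner of any real $\psi\in\ker(L+\nu)$, $\nu>0$, is then $e^{i\vartheta}\psi$. Multiply the equation $(L-\nu)(e^{i\vartheta}\psi)=0$ by $e^{-i\vartheta}$ and separate real and imaginary parts:
$$|\nabla\vartheta|^2\psi=4\nu\psi,\qquad\operatorname{div}(\psi^2\nabla\vartheta)=0 .$$
Taking $\psi=\psi_0$ gives $|\nabla\vartheta|^2\equiv4\nu_0$. It follows that $-\nu_0$ is the only negative eigenvalue of $L$. So $L\ge0$ on $\psi_0^\perp$.

Next, $0=\frac12\Delta|\nabla\vartheta|^2=|\nabla^2\vartheta|^2+\nabla\vartheta\cdot\nabla\Delta\vartheta$. Integrate against $\psi_0^2$. The last term drops out, because $\operatorname{div}(\psi_0^2\nabla\vartheta)=0$. Hence $\nabla\vartheta$ is a constant vector $\ell\in\mathbb Z^d$, with $|\ell|^2=4\nu_0$ and $\ell\cdot\nabla\psi_0=0$.

Choose $j$ with $\ell_j\ne0$. Since $\ell\cdot\nabla\psi_0=0$, we have $e^{ix_j}\psi_0\perp\psi_0$. So
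$$0\le\langle L(e^{ix_j}\psi_0),e^{ix_j}\psi_0\rangle=(\tfrac12-\nu_0)\|\psi_0\|^2 .$$
Thus $|\ell|^2\le2$ and $\ell_j=\pm1$. If $|\ell|^2=1$, then $\partial_j\psi_0=0$. If $|\ell|^2=2$, equality holds above, so $L(e^{ix_j}\psi_0)=0$, and again $\partial_j\psi_0=0$.

The equation for $\psi_0$ now shows that $S^2|Q|^2$ is independent of $x_j$. By (B), so is $|Q|$.

On the other hand, $e^{-i\vartheta/2}Q$ is real by (6.4), and it changes sign under $x_j\mapsto x_j+2\pi$. So $Q$ has a zero on every line in the direction $x_j$. Therefore $Q=0$, a contradiction. ∎

**Lemma 11.** Let $n\in\{3,4\}$ and $Q\in\mathcal S\setminus\mathcal S_{\rm st}$. There are $T>0$ and an incoming $B$ with the following property. For all small $\varepsilon>0$, the solution with $(U,A)(0)=(Q,\varepsilon B)$ satisfies $\mathcal F(T)<E(Q)$.

*Proof.* By Lemma 10, choose $T$ and $v_*$ such that the solution $w_*$ of (6.2) has $\mathfrak q_Q(w_*(T))<0$.

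For $(h,C)\in L^2(0,T;\mathcal N)\times L^2(\mathbb R_-;\mathcal N)$, solve the linear Volterra system formed by (6.2) and
$$\phi=2S\operatorname{Re}(\bar Qw),\qquad v(t)=h(t)+\int_0^tK'(u)\phi(t-u)\,du .$$
On $\mathbb R_-$, set
$$Z=C+b\,\phi(T)-\int_0^T\tau_ub'\,\phi(T-u)\,du .$$
The map $(h,C)\mapsto(w(T),Z)$ is continuous into $H^1\times L^2(\mathbb R_-;\mathcal N)$.

We can choose $h$ so that $v=v_*$, and then $C$ so that $Z=0$. By Lemma 9, there is therefore an incoming $B$ for which $(h,C)=(h_B,\tau_TB)$ gives
$$\mathfrak q_Q(w(T))+\tfrac12\|Z\|_-^2<0 .$$

Write the nonlinear solution as $U=e^{-i\lambda t}(Q+w_\varepsilon)$. By (2.3),
$$i\dot w_\varepsilon=Lw_\varepsilon+(Sv_\varepsilon)(Q+w_\varepsilon),\qquad v_\varepsilon(t)=\varepsilon h_B(t)+\int_0^tK'(u)\phi_\varepsilon(t-u)\,du,$$
where $\phi_\varepsilon=S(2\operatorname{Re}(\bar Qw_\varepsilon)+|w_\varepsilon|^2)$. Gronwall's lemma gives $w_\varepsilon=\varepsilon w+O(\varepsilon^2)$ in $C([0,T];H^1)$. By (2.2), $\|A(T)-\varepsilon Z\|_-=O(\varepsilon^2)$. Finally, (4.1) gives
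$$\mathcal F(T)=E(Q)+\varepsilon^2\big(\mathfrak q_Q(w(T))+\tfrac12\|Z\|_-^2\big)+O(\varepsilon^3),$$
which is less than $E(Q)$ for small $\varepsilon$. ∎

## 7. Proof of Theorem 3

The function $D$ is the pointwise limit of the continuous functions $D_T$ on the complete space $\mathcal X_M$. By Baire's theorem, its points of continuity form a dense $G_\delta$ set $\mathcal G$.

Fix $X\in\mathcal G$ and put $e=\mathcal E(X)+1$. Proposition 8, applied by contradiction, gives:

**(U)** For each $r>0$ there are a neighbourhood $\mathcal U$ of $X$ and a time $T_0$ such that $\operatorname{dist}(U'(t),\mathcal S^e)<r$ for all $X'\in\mathcal U$ and all $t\ge T_0$. Here $U'$ is the solution with data $X'$.

*Step 1: $\omega(X)\subset\mathcal S_{\rm st}$.* Suppose that $U(t_j)\to Q\notin\mathcal S_{\rm st}$ with $t_j\to\infty$. Take $B$ from Lemma 11, and let $U^\varepsilon$ be the solution with data $(Q,\varepsilon B)$.

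By (5.1), for small $\varepsilon$ this solution converges to the set $\mathcal K=\mathcal S\cap\{E<E(Q)\}$. By Lemma 7, $\mathcal K$ and $\mathcal S^e\setminus\mathcal K$ are disjoint compact sets. Let $4r>0$ be their distance, which does not depend on $\varepsilon$.

Since $U^\varepsilon$ starts in $\mathcal S^e\setminus\mathcal K$, at some time $T_\varepsilon$ its distance to $\mathcal K$ is exactly $2r$. Then
$$\operatorname{dist}(U^\varepsilon(T_\varepsilon),\mathcal S^e)\ge2r .$$

Take $\mathcal U$ and $T_0$ from (U) for this $r$. Let $X_j$ be obtained from $X$ by adding $\varepsilon\tau_{-t_j}B$ to $A_0$. The distance from $X_j$ to $X$ is $\varepsilon\|B\|_{L^2}$, so we can fix $\varepsilon$ so small that all $X_j$ lie in $\mathcal U$.

Because $B$ is incoming, (2.3) shows that $U_j=U$ on $[0,t_j]$. Hence
$$(U_j,A_j)(t_j)=\big(U(t_j),\,A(t_j)+\varepsilon B\big).$$
By (5.1), this tends to $(Q,\varepsilon B)$ in the sense required in (C). So $U_j(t_j+T_\varepsilon)\to U^\varepsilon(T_\varepsilon)$, which contradicts (U).

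*Step 2: $\omega(X')\subset\mathcal S_+$ for all $X'$ near $X$.* By Lemma 7, choose $r>0$ such that $\mathcal S^e\cap\mathcal S_+$ and $\mathcal S^e\setminus\mathcal S_+$ are more than $2r$ apart. Apply (U), shrinking $\mathcal U$ so that $\mathcal E\le e$ on it.

By continuity in time, each trajectory from $\mathcal U$ stays in the $r$-neighbourhood of just one of these two sets for $t\ge T_0$. For $X$ it is the first set, by Step 1. By (C) at time $T_0$, the same holds for all $X'$ close enough to $X$. Since $\omega(X')\subset\mathcal S^e$, we get $\omega(X')\subset\mathcal S_+$.

The union of these neighbourhoods over $X\in\mathcal G$ is open and dense. ∎

## 8. Proof of Corollary 4

By Theorems 1 and 3, it suffices to show that every positive $Q\in\mathcal S$ is constant.

For real $\varphi$ we have $\langle L(Q\varphi),Q\varphi\rangle=\frac12\int Q^2|\nabla\varphi|^2$. Use this in (4.2) with $\varphi=\partial_jQ/Q$, keep only the $j$-th derivative of $\varphi$, and integrate by parts:
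$$\int(\partial_j^2Q)^2+\frac13\int\frac{(\partial_jQ)^4}{Q^2}=\int\Big(\partial_j^2Q-\frac{(\partial_jQ)^2}{Q}\Big)^2\le4\kappa\|S(Q\,\partial_jQ)\|^2.\tag{8.1}$$

The function $Q\,\partial_jQ$ has mean zero and $L^1$ norm at most $\sqrt M\|\partial_jQ\|$. Under (1.3), Parseval's identity therefore bounds the right side of (8.1) by $\|\partial_jQ\|^2\le\|\partial_j^2Q\|^2$. So the quartic term vanishes for each $j$, and $Q$ is constant.

Now let $d=1$, and write $[\,\cdot\,]$ for the mean over $\mathbb T$. Under (1.4), the right side of (8.1) is at most $a^{-2}\|QQ'\|^2$. Also $a^2=[Q^2]$, and $[Q^2][Q'^4/Q^2]\ge[Q'^2]^2$ by Cauchy–Schwarz. Therefore
$$[Q^2][Q''^2]+\tfrac13[Q'^2]^2\le[Q^2Q'^2].$$
The next lemma finishes the proof.

**Lemma 12.** Every nonconstant real $Q\in C^\infty(\mathbb T)$ satisfies
$$[Q^2Q'^2]<[Q^2][Q''^2]+\tfrac13[Q'^2]^2 .$$

*Proof.* Write $Q=\alpha+q$ with $q=\sum_{j\ne0}q_je^{ijx}$. The right side minus the left side equals
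$$\alpha^2\delta-2\alpha I+P-N,$$
where $\delta=[q''^2]-[q'^2]$, $I=[qq'^2]$, $N=[q^2q'^2]$, and
$$P=\sum_{j,l\ne0}\Lambda_{jl}|q_jq_l|^2>0,\qquad \Lambda_{jl}=\tfrac12(j^4+l^4)+\tfrac13j^2l^2\ge\tfrac13(j^2+l^2)^2 .$$

*The cubic term.* Symmetrizing the Fourier expansion gives
$$I=2\operatorname{Re}\sum_{j,l\ge1}(j^2+jl+l^2)\,q_jq_l\,\overline{q_{j+l}} .$$
We have $(j^2+jl+l^2)^2\le\frac{27}4\Lambda_{jl}$ and $\delta=2\sum_{m\ge2}m^2(m^2-1)|q_m|^2$. By Cauchy–Schwarz,
$$I^2\le27\cdot\frac P4\sum_{m\ge2}(m-1)|q_m|^2\le\frac{27P}{4}\cdot\frac{\delta}{24}=\frac9{32}P\delta .$$
Hence $\alpha^2\delta-2\alpha I\ge-\frac9{32}P$.

*The quartic term.* We have $N=\sum_{m\neq0}\frac{m^2}4\big|\sum_{j+l=m}q_jq_l\big|^2$, where $j,l\ne0$. Put $\tilde\Lambda_{jl}=\frac32\Lambda_{jl}$ if $jl>0$, and $\tilde\Lambda_{jl}=\frac12\Lambda_{jl}$ if $jl<0$. Since $|q_{-l}|=|q_l|$, we still have $\sum\tilde\Lambda_{jl}|q_jq_l|^2=P$.

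Fix $m\ge1$. There are $m-1$ pairs of positive indices with sum $m$, and each has $\Lambda_{jl}\ge m^4/12$. The other pairs are $(m+p,-p)$ and $(-p,m+p)$ with $p\ge1$. They have $\Lambda_{jl}\ge\frac12(m+p)^4\ge8m^2p^2$. So
$$\frac{m^2}4\sum_{j+l=m}\frac1{\tilde\Lambda_{jl}}\le\frac{2(m-1)}{m^2}+\frac{\pi^2}{48}\le\frac{17}{24}.$$
The same bound holds for $m\le-1$ by symmetry. Cauchy–Schwarz gives $N\le\frac{17}{24}P$.

Altogether, the difference is at least $\big(1-\frac9{32}-\frac{17}{24}\big)P=P/96>0$. ∎

## References

[B] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[BD] L. Bruneau, S. De Bièvre, A Hamiltonian model for linear friction in a homogeneous medium, *Comm. Math. Phys.* 229 (2002).

[BZ] F. Bethuel, X. Zheng, Density of smooth functions between two manifolds in Sobolev spaces, *J. Funct. Anal.* 80 (1988).

[C] A. Comech, On solutions with compact spectrum to nonlinear Klein–Gordon and Schrödinger equations, arXiv:2109.02187.

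[CM] T. Chen, A. Mezher, Trapped bosons in mean field QED, nonlinear resonance cascades and dynamical BEC formation, arXiv:2604.11756.

[GR] T. Goudon, S. Rota Nodari, Plane wave stability analysis of Hartree and quantum dissipative systems, arXiv:2301.08614.

[GR2] T. Goudon, S. Rota Nodari, A simple testbed for stability analysis of quantum dissipative systems, arXiv:2311.17782.

[GV] T. Goudon, L. Vivion, On quantum dissipative systems: ground states and orbital stability, *J. Éc. polytech. Math.* 10 (2023), 447–511.

[KK] A. Komech, A. Komech, Global attraction to solitary waves for Klein–Gordon equation with mean field interaction, arXiv:0708.1131.

[KSK] A. Komech, H. Spohn, M. Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, *Comm. Partial Differential Equations* 22 (1997).

[LM] N. Levinson, H. P. McKean, Weighted trigonometrical approximation on $R^1$ with application to the germ field of a stationary Gaussian noise, *Acta Math.* 112 (1964).

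[RR] M. Rosenblum, J. Rovnyak, *Topics in Hardy Classes and Univalent Functions*, Birkhäuser, 1994.

[Ru] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
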